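\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\title{{\bf Logarithmic formal calculus, the symmetry of logarithmic
intertwining operators and $C_2$-cofiniteness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{exam}[rema]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\nil}{L(0)_{\rm nil}}
\newcommand{\pf}{{\it Proof}\hspace{2ex}}
\newcommand{\epf}{\hspace{1em}$\square$\vspace{1em}}

\begin{document}
\maketitle

\begin{abstract}
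We sharpen the formal Taylor theorem and the $S_3$-symmetry of logarithmic
intertwining operators due to Huang, Lepowsky and Zhang. We determine the vector
fields for which Taylor's theorem holds for all formal series in iterated
logarithms and exponentials. For a conformal vertex algebra, we prove the
$S_3$-symmetry whenever the contragredient modules exist. Our main result is that,
for a vertex operator algebra of CFT type, the contragredient symmetry holds for
all generalized modules if and only if the algebra is $C_2$-cofinite. For a
strongly finitely generated algebra, this remains true when only modules with
semisimple $L(0)$ are considered.
\end{abstract}

\vspace{2em}

In \cite{HLZ2}, Huang, Lepowsky and Zhang prove a Taylor theorem for formal series
in $x$ and $\log x$ (Theorem 3.6 there). Extending \cite{FHL} and \cite{HL}, they
also prove the $S_3$-symmetry of the fusion rules for logarithmic intertwining
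operators (Propositions 3.44 and 3.46). The symmetry is proved for strongly graded
modules, whose homogeneous subspaces are finite dimensional and lower truncated.
Their uniform bound on the powers of $\log x$ (Remark 3.24) assumes that the Jordan
blocks of $L(0)$ have bounded size. In this paper we determine how far these
results extend.

In Section 1 we find exactly when Taylor's theorem holds for arbitrary series in
iterated logarithms and exponentials. In Section 2 we prove the $S_3$-symmetry for
a class of modules which, in the conformal case, consists of all the modules having
a contragredient. One would like to impose no condition on the modules at all,
using in place of the contragredient the largest generalized module $W^\circ$ in
the full dual of $W$. We show that the symmetry is then false, already for three
simple modules for the rank one Heisenberg algebra.

Sections 3 and 4 contain our main results, which say for which algebras the
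conditions on the modules can be dropped. Consider the weakest form of the
contragredient symmetry,
\[
N_{W_1W_2}^{W_3}\ne0\quad\Longrightarrow\quad N_{W_1W_3^\circ}^{W_2^\circ}\ne0 .
\]
In Section 3 we prove that, for a vertex operator algebra $V$ of CFT type, this
holds for all generalized modules if and only if $V$ is $C_2$-cofinite. In Section
4, where most of the work lies, we prove that if $V$ is strongly finitely
generated, then this implication for modules with semisimple $L(0)$ already forces
$C_2$-cofiniteness. If $V$ is also unitary, then $C_2$-cofiniteness is equivalent
to the $S_3$-symmetry of $N_{W_1W_2}^{W_3^\circ}$, and to the existence of a uniform
bound on the powers of $\log x$. The closest earlier results are those of Li
\cite{Li1}, Miyamoto \cite{Miy} and Dong and Yu \cite{DY}; see Remark
\ref{earlier}. What we leave open is stated in Remark \ref{open}.

\section{Taylor's theorem for iterated logarithms and exponentials}

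In this section we extend Theorem 3.6 of \cite{HLZ2}. The later sections do not
depend on it.

Let $I\subset\Z$ be an interval containing $0$, and let $x_i$, $i\in I$, be
commuting formal variables. We write $x=x_0$ and think of $x_{i+1}$ as $\log x_i$.
Let $\Gamma$ be the group of finitely supported $r\in\C^I$ and put
$x^r=\prod x_i^{r_i}$. We write $\C[\Gamma]$ for the algebra of finite linear
combinations of the $x^r$, and ${\cal W}\{\Gamma\}$ for the space of {\em all}
series $\sum_r w_rx^r$ with coefficients in a vector space ${\cal W}$. As usual, an
infinite sum {\em exists} if each monomial occurs in only finitely many summands.

A {\em vector field} is a derivation of $\C[\Gamma]$ of the form
\[
\xi=\sum_{i\in I}p_i\,x_i\frac{\partial}{\partial x_i},\qquad p_i\in\C[\Gamma],
\]
and its {\em divergence} is
${\rm div}\,\xi=\sum_ix_i\,\partial p_i/\partial x_i\in\C\{\Gamma\}$. The vector
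field $d/dx$ is given by $p_i=(x_0\cdots x_i)^{-1}$ for $i\ge0$, $p_{-1}=1$, and
$p_i=x_{-1}\cdots x_{i+1}$ for $i<-1$. Put
\[
\varphi_i=e^{y\xi}x_i\in x_i(1+y\C[\Gamma][[y]]),\qquad
\varphi^r=x^r\prod_i(\varphi_i/x_i)^{r_i},
\]
where the powers are defined by the binomial series.

\begin{theo}\label{taylor}
The following conditions on a vector field $\xi$ are equivalent:

(a) ${\rm div}\,\xi$ is a finite sum.

(b) $\xi f=\sum w_r\,\xi x^r$ exists for every $f=\sum w_rx^r\in\C\{\Gamma\}$.

(c) $f(\varphi)=\sum w_r\varphi^r$ exists for every $f=\sum w_rx^r\in\C\{\Gamma\}$.

\noindent When they hold,
\[
e^{y\xi}f=f(\varphi)\quad\mbox{for all }f\in{\cal W}\{\Gamma\}.
\]
For $0\ne p\in\C[\Gamma]$, they hold for $\xi=p\,d/dx$ if and only if $I$ is
bounded above.
\end{theo}
\pf The operator $e^{y\xi}$ is multiplicative on $\C[\Gamma]$, so
$x_i^{-n}e^{y\xi}x_i^n=(\varphi_i/x_i)^n$ for $n\in\N$. The coefficient of each
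power of $y$ on either side is a polynomial in $n$, so the identity holds for
$n\in\C$. Hence $e^{y\xi}x^r=\varphi^r$ for all $r\in\Gamma$.

Write $p_i=\sum_cp_{i,c}x^c$ and $\lambda_c(r)=\sum_ir_ip_{i,c}$. Then
\[
\xi x^r=\sum_c\lambda_c(r)x^{r+c},\qquad{\rm div}\,\xi=\sum_c\lambda_c(c)x^c .
\]
Condition (b) says that for each $b\in\Gamma$, the number
$\lambda_c(b-c)=\lambda_c(b)-\lambda_c(c)$ is zero for almost all $c$. Since
$\lambda_c(b)=0$ for almost all $c$, this is equivalent to (a). If (b) holds, then
for each $k$ a given monomial occurs in $\xi^kx^r$ for only finitely many $r$. So
$e^{y\xi}$ can be applied term by term, which gives (c) and the formula. Taking the
coefficient of $y$ shows that (c) implies (b). Finally,
\[
{\rm div}\Big(p\frac d{dx}\Big)=\frac{dp}{dx}-p\sum_{i\in I,\ i\ge0}(x_0\cdots x_i)^{-1},
\]
and this is a finite sum exactly when $I$ is bounded above. \epf

\begin{rema}{\rm
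For $\xi=d/dx$ we have $\varphi_0=x+y$ and
$\varphi_{i+1}=x_{i+1}+\log(\varphi_i/x_i)$, as one sees by differentiating in $y$.
Theorem 3.6 of \cite{HLZ2} is the case $I=\{0,1\}$, $p=1$ or $p=x$. Robinson
(\cite{R1}, and \cite{R2}, Proposition 4.1) proved Taylor's theorem for $I=\Z$ and
finite sums $f$. Interpolation in the exponent is used in both \cite{HLZ2} and
\cite{R2}. For unrestricted series, Theorem \ref{taylor} allows infinitely many
exponentials but only finitely many logarithms. For instance, the derivative of
$\sum_{i\ge0}x_0\cdots x_i$ does not exist.}
\end{rema}

\section{The $S_3$-symmetry without finite-dimensionality}

In this section $V$ is a M\"obius or conformal vertex algebra, strongly graded by
an abelian group $A$, as in \cite{HLZ1}. A {\em generalized module} is a module
\[
W=\coprod_{\beta\in\tilde A,\ n\in\C}W^{(\beta)}_{[n]},
\]
graded compatibly by a group $\tilde A\supset A$ and by the generalized eigenvalues
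of $L(0)$, called {\em weights}. We impose no restriction on the spaces
$W^{(\beta)}_{[n]}$. The locally nilpotent part of $L(0)$ is a module endomorphism,
which we denote by $\nil$.

We use the logarithmic intertwining operators
$\Y:W_1\otimes W_2\to W_3[\log x]\{x\}$ of \cite{HLZ2}, Definition 3.10. They
satisfy the Jacobi identity, the $L(-1)$-derivative property and the
$\mathfrak{sl}(2)$-bracket relations, and the powers of $x$ in $\Y(w_1,x)w_2$ are
bounded below in each coset of $\Z$. Those compatible with the $\tilde A$-gradings
form a space ${\cal V}^{W_3}_{W_1W_2}$, of dimension $N^{W_3}_{W_1W_2}$. The
skew-symmetry ${\cal V}^{W_3}_{W_1W_2}\cong{\cal V}^{W_3}_{W_2W_1}$ of \cite{HLZ2},
Proposition 3.44, requires no restriction on the modules. So the issue is the
contragredient symmetry. Put
\[
Y^o(v,x)=Y(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1}),\qquad
W'=\coprod_{\beta,n}\big(W^{(-\beta)}_{[n]}\big)^*,
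\]
and let $Y(v,x)$ and $L(j)$ act on $W^*$ as the transposes of $Y^o(v,x)$ and
$L(-j)$. Recall that $(Y^o)^o=Y$.

\begin{defi}{\rm
A generalized module $W$ is {\em tame} if for all $\beta$ and $n$,

(T1) $W^{(\beta)}_{[n-k]}=0$ for all sufficiently large $k\in\N$, and

(T2) $\nil$ is nilpotent on $W^{(\beta)}_{[n]}$.}
\end{defi}

\begin{propo}\label{tame}
If $W$ is tame, then $W'$ is a tame generalized module. If $V$ is conformal and
$W'$ is a generalized module, then $W$ is tame.
\end{propo}
\pf Condition (T1) gives the truncation of the vertex operators on $W'$, and (T2)
makes $L(0)$ locally finite there. The other axioms follow from the opposite Jacobi
identity for $Y^o$ (\cite{FHL}, Theorem 5.2.1), which uses no finiteness condition.

For the converse we fix $\beta$ and omit it from the notation. Given countably many
nonzero subspaces of $W_{[n]}$, there is a linear functional vanishing on none of
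them. Applying this to the subspaces $\nil^kW_{[n]}$ proves (T2). Applying it to
the subspaces $L(-k)W_{[n-k]}$, and using truncation on $W'$, shows that these are
zero for large $k$. The same holds with $n+1$ in place of $n$. So for large $k$,
any $w\in W_{[n-k]}$ is killed by $L(-k)$ and $L(-k-1)$, and hence by $L(-j)$ for
all large $j$. It is then killed by
$[L(j),L(-j)]=2jL(0)+\frac c{12}(j^3-j)$ for all large $j$, where $c$ is the
central charge. Thus $L(0)w=0$, and $w=0$ unless $k=n$. This proves (T1). \epf

\begin{theo}\label{S3}
Let $W_2$ and $W_3$ be tame, and let $L(1)$ be locally nilpotent on $W_1$. Then the
formula
\begin{equation}\label{A}
\langle A_0(\Y)(w_1,x)w_3,w_2\rangle
=\langle\Y(e^{xL(1)}e^{\pi iL(0)}(x^{-L(0)})^2w_1,x^{-1})w_2,w_3\rangle
\end{equation}
defines an isomorphism
$A_0:{\cal V}^{W_3'}_{W_1W_2}\to{\cal V}^{W_2'}_{W_1W_3}$. If all three modules are
tame, then $N^{W_3'}_{W_1W_2}$ is symmetric in $W_1$, $W_2$, $W_3$. In particular,
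for conformal $V$ the $S_3$-symmetry holds whenever the three contragredient
modules exist.
\end{theo}

Strongly graded modules are tame, so this contains the symmetry proved in
\cite{HLZ2}. We prove it with two lemmas which will be needed again in Section 4.
Both adapt standard arguments; cf.\ \cite{HLZ3} and \cite{Li2}. A {\em weak module}
is a module on which no grading is assumed. For a weak module $(W,Y)$, put
\[
Y^\sharp(v,x)=Y\Big(e^{(1-x)L(1)}(1-x)^{-2L(0)}v,\frac x{1-x}\Big),\qquad
Y^\flat(v,x)=Y^\sharp((-1)^{L(0)}v,-x).
\]

\begin{lemma}\label{twist}
(a) If $V$ is conformal, then $Y^\sharp$ and $Y^\flat$ are weak module structures
on $W$, with the same submodules and endomorphisms as $Y$. For each of them, the
role of $L(0)$ is played by $L(0)+L(1)$.

(b) If $W$ is a generalized module on which $L(1)$ is locally nilpotent, and
$g=e^{L(1)}e^{\pm\pi iL(0)}$, then $gY(v,x)g^{-1}=Y^\flat(v,x)$.
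\end{lemma}
\pf The identity
\[
e^{yL(1)}Y(v,x)e^{-yL(1)}=Y(e^{y(1-yx)L(1)}(1-yx)^{-2L(0)}v,x(1-yx)^{-1})
\]
(\cite{HLZ2}, Proposition 3.36(c)) follows from the $\mathfrak{sl}(2)$-bracket
relations, so it holds on any weak module. Its right-hand side maps $W$ into
$W[y]((x))$. Hence each component of the Jacobi identity for the conjugated
operators is a polynomial identity in $y$, and we may set $y=1$. So $Y^\sharp$ is a
module structure. The same construction with $y=-1$ recovers $Y$ from $Y^\sharp$,
and $e^{yL(1)}L(0)e^{-yL(1)}=L(0)+yL(1)$. Changing the signs of the variables in
the Jacobi identity gives the assertions for $Y^\flat$. For (b), combine the
identity at $y=1$ with
$e^{\pm\pi iL(0)}Y(v,x)e^{\mp\pi iL(0)}=Y((-1)^{L(0)}v,-x)$. \epf

By a {\em block} on $(W_1,W_2,W_3)$ we mean a trilinear form $\Phi$, of total
$\tilde A$-degree zero, with two properties. First, for all $v$ and $w_i$ there is
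a rational function $R(v,z)$, with poles only at $1$, $0$ and $\infty$, whose
expansions at these points are
\[
\Phi(Y(v,z-1)w_1,w_2,w_3),\quad\Phi(w_1,Y(v,z)w_2,w_3),\quad
\Phi(w_1,w_2,Y^o(v,z)w_3).
\]
Second, for $j=-1,0,1$ and $E_j=\sum_{i=0}^{j+1}\binom{j+1}iL(j-i)$,
\begin{equation}\label{sl2}
\Phi(w_1,w_2,L(-j)w_3)=\Phi(w_1,L(j)w_2,w_3)+\Phi(E_jw_1,w_2,w_3).
\end{equation}
For conformal $V$, (\ref{sl2}) follows from the residue theorem applied to
$z^{j+1}R(\omega,z)$.

\begin{lemma}\label{block}
If $W_3$ is tame, then the formula
\begin{equation}\label{PhiY}
\langle\Y(w_1,x)w_2,w_3\rangle=\Phi(x^{-L(0)}w_1,x^{-L(0)}w_2,x^{L(0)}w_3)
\end{equation}
gives an isomorphism between ${\cal V}^{W_3'}_{W_1W_2}$ and the space of blocks.
\end{lemma}
\pf Given $\Y$ and vectors $w_i$ of weights $n_i$, the left-hand side lies in
$x^{n_3-n_1-n_2}\C[\log x]$ by \cite{HLZ2}, Proposition 3.20(a). Define $\Phi$ by
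setting $x=1$ and $\log x=0$. The Jacobi identity and the bracket relations, so
specialized, are equivalent to the two properties of a block. Formula (\ref{PhiY})
follows from $y^{L(0)}\Y(w,x)y^{-L(0)}=\Y(y^{L(0)}w,xy)$ (\cite{HLZ2}, Proposition
3.36(b)).

Conversely, given $\Phi$, define $\Y$ by (\ref{PhiY}). For doubly homogeneous $w_1$
and $w_2$, the coefficient of $x^{n-n_1-n_2}(\log x)^k$ is a functional on
$(W_3)^{(\beta)}_{[n]}$, for a fixed $\beta$. By (T2) it vanishes for large $k$,
and (T1) gives lower truncation. The Jacobi identity and the bracket relations
follow from their specializations by means of
$x^{L(0)}Y(v,z)x^{-L(0)}=Y(x^{L(0)}v,xz)$ and $x^{L(0)}L(j)x^{-L(0)}=x^{-j}L(j)$.
Differentiating (\ref{PhiY}) and using (\ref{sl2}) with $j=0$ gives the
$L(-1)$-derivative property. \epf

{\it Proof of Theorem \ref{S3}}\hspace{2ex} Let $\Phi$ be a block on
$(W_1,W_2,W_3)$. Put $g=e^{L(1)}e^{\pi iL(0)}$ and
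$\tilde\Phi(w_1,w_3,w_2)=\Phi(gw_1,w_2,w_3)$. If $R$ is the rational function
attached to $(gw_1,w_2,w_3)$, consider
\[
R(e^{zL(1)}(-z^{-2})^{L(0)}v,z^{-1}).
\]
Its expansions at $0$, $\infty$ and $1$ are obtained by applying $Y(v,z)$ to $w_3$,
$Y^o(v,z)$ to $w_2$, and $Y^\flat(v,z-1)$ to $gw_1$, respectively. By Lemma
\ref{twist}(b), $\tilde\Phi$ has the first property of a block. The second follows
from $gE_jg^{-1}=-E_{-j}$, which is immediate from
\[
gL(-1)g^{-1}=-E_1,\qquad gL(0)g^{-1}=L(0)+L(1),\qquad gL(1)g^{-1}=-L(1).
\]
The same construction with $g^{-1}=e^{L(1)}e^{-\pi iL(0)}$ is inverse to
$\Phi\mapsto\tilde\Phi$. Under Lemma \ref{block} this isomorphism becomes
(\ref{A}), because $x^{L(0)}e^{xL(1)}=e^{L(1)}x^{L(0)}$. The remaining assertions
follow from skew-symmetry and Proposition \ref{tame}, since (T1) makes $L(1)$
locally nilpotent. \epf

From now on $V$ is a vertex operator algebra, and $A$ and $\tilde A$ are trivial.
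For a weak module $W$, the functionals $f\in W^*$ with $Y(v,x)f\in W^*((x))$ for
all $v$ form a weak module $D(W)$, the largest one in $W^*$ (\cite{Li1}, Section
2). Let $W^\circ$ be the sum of the generalized eigenspaces of $L(0)$ in $D(W)$. If
$W$ is a generalized module, then $W^\circ\subset W'$, with equality if $W$ is
tame. Thus
\[
N_{W_1W_2W_3}=N^{W_3^\circ}_{W_1W_2}
\]
is defined for all generalized modules and extends the fusion rule in Theorem
\ref{S3}. The next two examples show that, even with this definition, neither (T1)
nor (T2) can be omitted.

\begin{exam}{\rm
Let $V$ be the Heisenberg vertex operator algebra with
$[h(m),h(n)]=m\delta_{m+n,0}$, and let $F_{\pm1}$ be the Fock modules with
$h(0)=\pm1$. For $\lambda\notin\Z$ put
\[
M=y_1^\lambda\,\C[y_1^{\pm1},y_2,y_3,\dots],\qquad h(0)=0,\quad h(-n)=y_n,\quad
h(n)=n\,\partial/\partial y_n\quad(n>0).
\]
This is a simple module with weights in $\lambda+\Z$, on which $L(0)$ is semisimple
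and $L(1)$ is locally nilpotent. We claim that
\[
N_{MF_1F_{-1}}\ne0,\qquad N_{F_1F_{-1}M}=0 .
\]

On $F_1$ write $Y(h,x)=h(x)=x^{-1}+b(x)$. For $c\in\C$ and a polynomial
$p(y_2,y_3,\dots)$, put
\[
\Y(y_1^cp,x)=\sum_{k\ge0}\binom ckx^{k-c}
:\!b(x)^k\,p\big(h'(x),h''(x)/2!,\dots\big)\!:.
\]
Only finitely many $k$ contribute to a given matrix coefficient, which is therefore
$x^{-c}$ times an element of $\C[c][x^{\pm1}]$. For $c\in\N$ this is the vertex
operator of the module $F_1$. After the factor $x^{-c}$ is removed, each component
of the Jacobi identity and of the derivative property is a polynomial identity in
$c$. It holds for all large integers $c$, hence for $c\in\lambda+\Z$. So $\Y$ is a
nonzero intertwining operator of type $\binom{F_1}{M\,F_1}$, and
$F_1\cong F_{-1}'$.

Now let $\Y$ have type $\binom{M^\circ}{F_1\,F_{-1}}$, and let $e_\pm\in F_{\pm1}$
be the lowest weight vectors. On the series $\Y(e_+,x)e_-$, the operator $h(n)$
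acts as $x^n$ for $n>0$ and as $0$ for $n=0$. So the coefficient of the lowest
power of $x$ in any coset of $\Z$ is killed by all $h(n)$ with $n\ge0$, and hence
by $L(0)$. Since $0$ is not a weight of $M^\circ$, we get $\Y(e_+,x)e_-=0$. The
Jacobi identity then gives $\Y=0$.}
\end{exam}

\begin{exam}{\rm
Take the rank two Heisenberg algebra with $(h,h)=(k,k)=0$ and $(h,k)=1$. Let $W_1$
be the Fock module of charge $h$. Let $W_3$ and $W$ be the Fock modules with top
space $\C[\tau^{\pm1}]/\C[\tau]$ and charges $\tau k-h$ and $\tau k$. All three
satisfy (T1). The usual Fock space intertwining operator, with its factor $x^\tau$
read as $e^{\tau\log x}$ (cf.\ \cite{Mil}), has type $\binom W{W_1W_3}$. Now
$\nil=0$ on $W$, so $W$ is tame and $N_{W_1W_3W'}\ne0$. But $\nil=-\tau$ is
surjective on $W_3$, so $W_3^\circ=0$ and $N_{W_1W'W_3}=0$.}
\end{exam}

\section{The symmetry for all modules, and $C_2$-cofiniteness}

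In this section and the next, $V$ is of CFT type:
$V=\C\one\oplus\coprod_{n>0}V_{(n)}$. Recall that $C_2(V)$ is the span of the
vectors $u_{-2}v$, that $R_V=V/C_2(V)$ is a commutative algebra with product
$u_{-1}v$, and that $V$ is {\em $C_2$-cofinite} if $\dim R_V<\infty$.

\begin{theo}\label{main1}
The following conditions on $V$ are equivalent:

(a) $V$ is $C_2$-cofinite.

(b) $W'$ is a generalized module for every generalized module $W$.

(c) For all generalized modules, $N^{W_3}_{W_1W_2}\ne0$ implies
$N^{W_2^\circ}_{W_1W_3^\circ}\ne0$.

(d) There is a $K$ such that $\nil^K=0$ on every generalized module.

(e) The weights of the simple generalized modules lie in countably many cosets of
$\Z$.

\noindent When they hold, $N_{W_1W_2W_3}$ is symmetric for all generalized modules,
and no logarithmic intertwining operator involves a power of $\log x$ higher than
$3K-3$.
\end{theo}

\begin{rema}\label{earlier}{\rm
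Li \cite{Li1} observed that $R_V^*\subset D(V)$ and deduced that regular vertex
operator algebras are $C_2$-cofinite. Miyamoto (\cite{Miy}, Theorem 2.7) proved
that $V$ is $C_2$-cofinite if and only if every weak module is $\N$-graded, with
each homogeneous subspace a sum of generalized eigenspaces of $L(0)$. We use this
result below. Dong and Yu \cite{DY} proved that complete reducibility of the
$\Z$-graded weak modules implies $C_2$-cofiniteness. These results concern weak
modules on which $L(0)$ need not be locally finite, whereas the conditions above
involve only generalized modules. We start from Li's observation and pass to
generalized modules by specializing $L(0)$ to a generic value.}
\end{rema}

We first set up some notation. For homogeneous $v$, let $v(n)=v_{n+\wt v-1}$, an
operator which lowers weights by $n$. Then
\begin{align}
[u(m),v(n)]&=\sum_{j\ge0}\binom{m+\wt u-1}j(u_jv)(m+n),\qquad
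\wt u_jv\le\wt u+\wt v-1,\label{comm}\\
[L(-1),v(n)]&=-(n+\wt v-1)\,v(n-1),\label{Lminus}\\
[L(1),v(n)]&=(\wt v-1-n)\,v(n+1)+(L(1)v)(n+1).\label{Lplus}
\end{align}
For real $s\ge0$ and a weak module $W$, put
\begin{gather*}
\Omega_s(W)=\{w\in W\mid v(n)w=0\mbox{ whenever }n>s\wt v\},\\
C^s={\rm span}\{v(-n)u\mid u,v\in V,\ n>s\wt v\},\qquad H_s=V/C^s .
\end{gather*}
Thus $H_1=R_V$. For affine algebras, $s$ is a version of the depth of a smooth
module (cf.\ \cite{CK}). By (\ref{comm})--(\ref{Lplus}), the operators $L(0)$ and
$L(1)$ preserve $\Omega_s(W)$, and $L(-1)$ preserves $C^s$. If $m\ge s(\wt v-1)$,
then $v(m)$ preserves $\Omega_s(W)$ and $v(-m)$ preserves $C^s$. On $D(V)$, the
operator $v(n)$ is the transpose of $(-1)^{\wt v}\sum_j(L(1)^jv)(-n)/j!$. It
follows that
\begin{equation}\label{dual}
H_s^*\subset\Omega_s(D(V)),
\end{equation}
and that $v(\wt v)$ acts on $R_V^*$ as $(-1)^{\wt v}$ times the transpose of
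multiplication by $v$.

There is a universal weak module $P_s$ generated by a vector $e_s\in\Omega_s(P_s)$.
To construct it, take the product of the modules $W$ over all isomorphism classes
of pairs $(W,w)$ in which $w\in\Omega_s(W)$ generates $W$. Let $P_s$ be the
subspace generated from $e_s=(w)$ by the modes. Truncation holds on $P_s$ by
(\ref{comm}), and the Jacobi identity holds componentwise. The space $P_s$ has
countable dimension. For each vector in $\Omega_s(W)$ there is a unique
homomorphism $P_s\to W$ sending $e_s$ to it. In particular, $P_s$ has endomorphisms
$T$ and $\ell$ with
\[
Te_s=L(0)e_s,\qquad\ell e_s=L(1)e_s .
\]
The operator $L(0)-T$ acts on $v^1(n_1)\cdots v^k(n_k)e_s$ as $-\sum n_i$, so it is
diagonalizable with integer eigenvalues. If $q$ is an endomorphism with
$qe_s=v(n)e_s$, then $[T,q]=nq$.

We say that a property holds for {\em very general} $\chi\in\C^k$ if it holds
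outside a countable union of hypersurfaces. We write $\m_\chi$ for the maximal
ideal of $\chi$.

\begin{lemma}\label{generic}
Let $M$ be a module of countable dimension over $Z=\C[z_1,\dots,z_k]$.

(a) If $M$ is a torsion module, then $\m_\chi M=M$ for very general $\chi$.

(b) Let $b\in M$ have zero annihilator. For very general $\chi$, every
$\m_\chi$-primary ideal $J$ and every $z\in Z\setminus J$, we have $zb\notin JM$.
\end{lemma}
\pf (a) Choose a nonzero polynomial killing each vector of a basis of $M$, and take
$\chi$ outside their zero sets.

(b) Write $M$ as an increasing union of finitely generated submodules $M_n$
containing $b$. By passing to the fraction field of $Z$ and clearing denominators,
we find $Z$-linear maps $\psi_n:M_n\to Z$ with $\psi_n(b)\ne0$. Take $\chi$ outside
the zero sets of the $\psi_n(b)$. If $zb\in JM$, then $zb\in JM_n$ for some $n$. So
$z\psi_n(b)\in J$, and hence $z\in J$. \epf

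{\it Proof of Theorem \ref{main1}}\hspace{2ex} Assume (a). By Miyamoto's theorem,
$f_s(L(0))e_s=0$ for some nonzero polynomial $f_s$. So $f_s(L(0))$ kills
$\Omega_s(W)$ for every $W$. Let $S$ be the set of roots of $f_0$. Since $W$ is
$\N$-graded, repeated application of modes $v(n)$ with $n>0$ takes any nonzero
homogeneous vector to a nonzero vector of $\Omega_0(W)$. So all weights lie in
$S+\N$, which gives (e) and (T1).

Choose $s$ at least as large as every integer difference of two elements of $S$,
and let $K=\deg f_s$. For $n\in S$ we have $W_{[n]}\subset\Omega_s(W)$, so $\nil^K$
kills $W_{[n]}$. The submodule $\nil^KW$ then has no weight in $S$, and so it is
zero. This proves (d). All generalized modules are therefore tame, which gives (b).
Theorem \ref{S3} gives the symmetry, and it gives (c) because $W_3\subset W_3''$.
The bound $3K-3$ follows from \cite{HLZ2}, Proposition 3.20(a).

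Now assume that (a) fails. Then $R_V$ has infinitely many weights. By (\ref{dual}),
no nonzero polynomial in $T$ kills $e_1$. For very general $\lambda\in\C$, Lemma
\ref{generic}(b) shows that $(T-\lambda)^{K-1}e_1$ has nonzero image in
\[
P^{(K)}=P_1/(T-\lambda)^KP_1
\]
for every $K\ge1$. This is a generalized module with weights in $\lambda+\Z$ and
$\nil=T-\lambda$. So (d) fails. The cyclic module $P^{(1)}$ has a simple quotient,
and there are uncountably many choices of $\lambda$, so (e) fails. Let $W$ be the
direct limit of the $P^{(K)}$ under the maps $T-\lambda:P^{(K)}\to P^{(K+1)}$. Then
$W\ne0$ and $\nil$ is surjective on $W$, so $W^\circ=0$. Hence (b) fails, and (c)
fails for $W_1=V$ and $W_2=W_3=W$. \epf

\section{Modules with semisimple $L(0)$}

The module just used to violate (c) has Jordan blocks of infinite size. In this
section we show that the failure of the symmetry does not depend on such modules.
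We assume that $V$ is {\em strongly finitely generated}: there are homogeneous
$a^1,\dots,a^r$ of positive weight such that $V$ is spanned by the vectors
$a^{i_1}_{-n_1}\cdots a^{i_k}_{-n_k}\one$ with all $n_j\ge1$. Then $R_V$ is a
finitely generated algebra. Recall from \cite{DL} that a {\em unitary} $V$ has an
invariant bilinear form and an antilinear involutive automorphism $\sigma$ such
that $(\sigma u,u)>0$ for $u\ne0$.

\begin{theo}\label{main2}
Let $V$ be a strongly finitely generated vertex operator algebra of CFT type which
is not $C_2$-cofinite.

(a) There are modules $W_1,W_2,W_3$ with semisimple $L(0)$ such that
\[
N^{W_3}_{W_1W_2}\ne0\quad\mbox{and}\quad N^{W_2^\circ}_{W_1W_3^\circ}=0 .
\]

(b) Suppose that $V$ is unitary, or that
\begin{equation}\label{star}
W^\circ\ne0\mbox{ for every nonzero module $W$ with semisimple }L(0).
\end{equation}
Then there are cyclic modules $W_1,W_2$ with semisimple $L(0)$ such that
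\[
N_{W_1W_2V}\ne0\quad\mbox{and}\quad N_{W_1VW_2}=0 .
\]
Moreover, for every $K$ there is a logarithmic intertwining operator with target
$V'$ in which $(\log x)^K$ occurs.
\end{theo}

The idea is as follows. An intertwining operator with target $V'$ amounts to an
invariant pairing between two modules whose structures have been changed as in
Lemma \ref{twist}. If $L(1)$ is far from nilpotent, this change can alter the
weights of the two modules independently. To produce such an $L(1)$, we show that
$H_s$ grows faster than $R_V$ for large $s$. This step is an algebraic counterpart
of the collision limits of \cite{GT}. We will need four lemmas. For the first,
cf.\ \cite{Li1}, Section 2.

\begin{lemma}\label{gens}
If $a^i(n)w=0$ for all $i$ and all $n>s\wt a^i$, then $w\in\Omega_s(W)$. In
particular, each vector of a weak module lies in some $\Omega_s(W)$. The space
$C^s$ is spanned by the vectors $a^i(-n)u$ with $u\in V$ and $n>s\wt a^i$.
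\end{lemma}
\pf The positive weight part of $V$ is spanned by the $a^i$ and the vectors
$L(-1)v$ and $u_{-1}v$, with $u$ and $v$ of positive weight. We use induction on
the weight. The mode $(L(-1)v)(n)$ is a multiple of $v(n)$. On any given vector,
$(u_{-1}v)(n)$ is a finite sum of normally ordered products of $u(k)$ and $v(n-k)$.
If $n>s(\wt u+\wt v)$, then $k>s\wt u$ or $n-k>s\wt v$ in each term. By
(\ref{comm}) we can move the corresponding factor to the right, at the cost of
modes $u'(n)$ with $\wt u'<\wt u+\wt v$. This proves the first assertion. For the
last, replace $n$ by $-n$ and move the factor to the left. \epf

Let $h_s(m)$ be the dimension of the part of $H_s$ of weight at most $m$, and let
$\delta$ be the Krull dimension of $R_V$. Then $h_1(m)=O(m^\delta)$, and
$\delta\ge1$ if $V$ is not $C_2$-cofinite.

\begin{lemma}\label{nonnil}
If $h_s(m)$ is not $O(m^\delta)$ for some $s\ge1$, then $L(-1)$ is not nilpotent on
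$H_s$.
\end{lemma}
\pf By Lemma \ref{gens}, $H_s$ depends only on the integers
$\lfloor s\wt a^i\rfloor$. So there is a least $s\ge1$ for which $h_s(m)$ is not
$O(m^\delta)$, and it satisfies $s>1$. Since $H_{s'}$ maps onto $H_s$ for
$s'\ge s$, it suffices to treat this $s$.

For each $i$ with $s\wt a^i\in\Z$, the operator $p_i=a^i(-s\wt a^i)$ acts on $H_s$.
These operators commute by (\ref{comm}). By Lemma \ref{gens},
$H_s/\sum_ip_iH_s=H_{s-\epsilon}$ for small $\epsilon>0$. If all the $p_i$ were
nilpotent, then $H_s$ would be spanned by finitely many monomials in the $p_i$
applied to homogeneous lifts of a basis of $H_{s-\epsilon}$. This would give
$h_s(m)=O(m^\delta)$. So some $p=a(-sd)$, where $a=a^i$ and $d=\wt a$, is not
nilpotent.

Put $p'=a(-sd+1)$. It acts on $H_s$ because $sd-1\ge s(d-1)$. Since $s>1$, we have
$2sd-1>s(2d-1)$. Therefore (\ref{comm}) and (\ref{Lminus}) give, on $H_s$,
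\[
[p,p']=0,\qquad[L(-1),p]=0,\qquad[p',L(-1)]=(1-s)d\,p .
\]
Thus $({\rm ad}\,p')^n(L(-1)^n)=n!\,((1-s)d)^np^n\ne0$ for all $n$. \epf

For positive integers $s$ and $t$, let $B_{s,t}$ be the quotient of
$P_t\otimes P_s$ by the relations
\[
\langle w',Y(v,x)w\rangle=\langle Y^o(v,x)w',w\rangle,
\]
where $\langle w',w\rangle$ denotes the class of $w'\otimes w$. The linear
functionals on $B_{s,t}$ are the invariant pairings between $P_t$ and $P_s$. The
endomorphisms of $P_s$ and of $P_t$ act on $B_{s,t}$, and the two actions commute.
We mark those of $P_t$ with a prime. The space $B_{s,t}$ is spanned by the vectors
$\langle e_t,w\rangle$, and $T'\langle e_t,w\rangle=\langle e_t,L(0)w\rangle$. So
the eigenvalues of $T'-T$ define a $\Z$-grading on $B_{s,t}$. For this grading, $T$
and $T'$ have degree $0$, $\ell$ has degree $-1$, and $\ell'$ has degree $1$.

Each $\langle w',Y(u,x)w\rangle$ is a Laurent polynomial in $x$, so we may set
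$x=-1$. By the Jacobi identity, there is a $B_{s,t}$-valued rational function
$R(v,z)$, with poles only at $-1$, $0$ and $\infty$, whose expansions at these
points are
\begin{equation}\label{three}
\begin{gathered}
\langle w',Y(Y(v,z+1)u,-1)w\rangle,\qquad\langle w',Y(u,-1)Y(v,z)w\rangle,\\
\langle Y^o(v,z)w',Y(u,-1)w\rangle .
\end{gathered}
\end{equation}
The next lemma uses the filtration argument that compares Zhu's algebra with $R_V$
(\cite{Z}, \cite{GN}).

\begin{lemma}\label{growth}
Let $b\in B_{s,t}$, and let each of $X_1,\dots,X_k$ be an endomorphism of $P_s$ or
of $P_t$. If the vectors $X_1^{n_1}\cdots X_k^{n_k}b$, for $n_i\in\N$, are linearly
independent, then there is a $c>0$ such that $h_{s+t+1}(m)\ge cm^k$ for large $m$.
\end{lemma}
\pf Put $\beta(u)=\langle e_t,Y(u,-1)e_s\rangle$, and let $V_{\le m}$ be the part
of $V$ of weight at most $m$. We apply the residue theorem to $\rho(z)R(v,z)$,
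where $\rho$ is a rational function with poles only at $-1$, $0$ and $\infty$. The
residue at $-1$ is obtained by replacing $u$ with
\[
X_\rho u=\res_{z=-1}\rho(z)Y(v,z+1)u,
\]
and the operator $X_\rho$ raises weights by a bounded amount.

First take $w=e_s$ and $w'=e_t$. Let $d=\wt v$ and $n>(s+t+1)d$, and put
$\rho(z)=z^{(s+1)d}(z+1)^{d-1-n}$. The series $Y(v,z)e_s$ has a pole of order at
most $(s+1)d$, and $Y^o(v,z)e_t$ involves no power of $z$ above $(t-1)d$. So the
residues at $0$ and $\infty$ vanish, and $\beta(X_\rho u)=0$. For homogeneous $u$,
the vector $X_\rho u$ is $\pm v(-n)u$ plus terms of lower weight. Hence
\[
\dim\beta(V_{\le m})\le h_{s+t+1}(m).
\]

Next fix $v$, $j$, $w$ and $w'$. By allowing a pole at $-1$, we can choose $\rho$
so that $\rho-z^j$ vanishes to high order at $0$ and $\rho$ vanishes to high order
at $\infty$. Then
\[
\langle w',Y(u,-1)v_jw\rangle=-\langle w',Y(X_\rho u,-1)w\rangle
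\quad\mbox{for all }u\in V.
\]
Exchanging the roles of $0$ and $\infty$, we can remove a mode from $w'$ in the
same way. By induction, for any $w$ and $w'$ there is an operator $X$ on $V$,
raising weights by a bounded amount, such that
$\langle w',Y(u,-1)w\rangle=\beta(Xu)$ for all $u$. Taking $u=\one$ shows that
$\beta$ is surjective. Taking $(w',w)=(e_t,X_ie_s)$ or $(X_ie_t,e_s)$ shows that
$X_i\beta(V_{\le m})\subset\beta(V_{\le m+C})$ for a constant $C$. So
$\beta(V_{\le m})$ contains at least $cm^k$ of the given independent vectors when
$m$ is large. \epf

\begin{lemma}\label{free}
Assume (\ref{star}). Let $q_1,\dots,q_k$ be commuting, algebraically independent
endomorphisms of $P_s$ with $[T,q_i]=nq_i$ for a common $n>0$. Then there are a $t$
and a homogeneous $b\in B_{s,t}$ such that the vectors $q^\alpha T^jb$, for
$\alpha\in\N^k$ and $j\in\N$, are linearly independent.
\end{lemma}
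\pf Let $\tilde P$ and $\tilde B_t$ be the localizations of $P_s$ and $B_{s,t}$ at
$q_1$. Extend $T$ to them by $Tq_1^{-j}=q_1^{-j}(T-jn)$. They are modules of
countable dimension over the polynomial ring
\[
Z=\C[T,q_2/q_1,\dots,q_k/q_1].
\]
Also, $\tilde P$ is a weak $V$-module on which $Z$ acts by endomorphisms.

We claim that $e_s\in\tilde P$ has zero annihilator in $Z$. If $F\in Z$ kills
$e_s$, then it kills the submodule generated by $e_s$, which contains $q_1e_s$. So
the annihilator is stable under $T\mapsto T+n$. If it is nonzero, taking
differences gives a nonzero element of it that does not involve $T$. Multiplying by
a high power of $q_1$ then gives an algebraic relation among the $q_i$ on $P_s$, a
contradiction.

By Lemma \ref{generic}(b), $M_\chi=\tilde P/\m_\chi\tilde P$ is nonzero for very
general $\chi$. It is generated by the images of the vectors $q_1^{-j}e_s$. These
are eigenvectors of $L(0)$, because $L(0)q_1^{-j}e_s=(T+jn)q_1^{-j}e_s$. So $L(0)$
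is semisimple on $M_\chi$. By (\ref{star}) and Lemma \ref{gens},
$\Omega_t(D(M_\chi))\ne0$ for some positive integer $t$. This gives a nonzero
invariant pairing between $P_t$ and $M_\chi$, and so
$\m_\chi\tilde B_t\ne\tilde B_t$.

By Lemma \ref{generic}(a), $\coprod_t\tilde B_t$ is not a torsion module. Hence,
for some $t$, some homogeneous $b\in B_{s,t}$ has zero annihilator in $Z$. A linear
relation among the $q^\alpha T^jb$ splits according to $|\alpha|$, by the grading.
Dividing each part by $q_1^{|\alpha|}$ gives an element of $Z$ killing $b$. So the
relation is trivial. \epf

{\it Proof of Theorem \ref{main2}}\hspace{2ex} Part (a) follows from (b). Indeed,
if (\ref{star}) fails for $W$, take $W_1=V$ and $W_2=W_3=W$. If (\ref{star}) holds,
take $W_1$ and $W_2$ from (b) and $W_3=V'$, so that $W_3^\circ=V$. We prove (b) in
four steps.

{\it Step 1: $L(-1)$ is not nilpotent on $H_s$ for some positive integer $s$.}
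Choose homogeneous $v^1,\dots,v^\delta$ whose classes in $R_V$ are algebraically
independent. After replacing them by powers, we may assume that they have the same
weight $d>0$. The operators $v^i(d)$ preserve $\Omega_1(W)$ and commute on it, by
(\ref{comm}). So they define commuting endomorphisms $q_i$ of $P_1$ with
$[T,q_i]=dq_i$. The $q_i$ are algebraically independent, since on $R_V^*$ the
$v^i(d)$ are, up to sign, the transposes of multiplication by the $v^i$.

If (\ref{star}) holds, then Lemmas \ref{free} and \ref{growth} give
$h_s(m)\ge cm^{\delta+1}$ for some $s$, and Lemma \ref{nonnil} applies.

Suppose instead that $V$ is unitary, and identify $V$ with $V'$. We claim that the
vectors $q^\alpha q'^\gamma\langle e_1,e_1\rangle\in B_{1,1}$ are linearly
independent. Any $f,f'\in\Omega_1(V)$ define a functional on $B_{1,1}$ which sends
this vector to
\[
(v(d)^\gamma f',v(d)^\alpha f),\qquad\mbox{where }
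v(d)^\alpha=\prod_iv^i(d)^{\alpha_i}.
\]
Given a nontrivial relation, choose a term $(\alpha_0,\gamma_0)$ in it with
$|\alpha_0|+|\gamma_0|$ minimal. Let $f\in R_V^*$ have weight $d|\alpha_0|$, take
the value $1$ on $v^{\alpha_0}$, and vanish on the other monomials of that weight
in the $v^i$. Choose $f'$ similarly for $\gamma_0$. The functional kills every term
with $|\alpha|>|\alpha_0|$ or $|\gamma|>|\gamma_0|$. By minimality, the remaining
terms have $|\alpha|=|\alpha_0|$ and $|\gamma|=|\gamma_0|$, and among these it is
nonzero exactly on $(\alpha_0,\gamma_0)$. This contradiction proves the claim.
Lemma \ref{growth} gives $h_3(m)\ge cm^{2\delta}$, and Lemma \ref{nonnil} again
applies.

{\it Step 2: For some $t$ there is a homogeneous $b\in B_{s,t}$ such that the
vectors $\ell^kT^jb$ are linearly independent.} By Step 1 and (\ref{dual}), $L(1)$
is not nilpotent on $\Omega_s(D(V))$. So $\ell$ is not nilpotent on $P_s$. Since
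$[T,\ell]=\ell$, no nonzero polynomial in $\ell$ vanishes. If (\ref{star}) holds,
we apply Lemma \ref{free} to the single endomorphism $\ell$.

If $V$ is unitary, take $t=s$ and $b=\langle e_s,e_s\rangle$. By the grading, a
nontrivial relation would give $\ell^kF(T)b=0$ for some $k$ and some polynomial
$F\ne0$. Then
\begin{equation}\label{pair}
(f',F(L(0))L(1)^kf)=0\quad\mbox{for all }f,f'\in\Omega_s(V).
\end{equation}
The form is nondegenerate on $\Omega_s(V)$, because $\sigma$ preserves this space.
So $L(1)^k\Omega_s(V)$ has only finitely many weights, and $L(1)$ is nilpotent on
$\Omega_s(V)$. But $\Omega_s(V)$ contains the graded dual of $H_s$, so this
contradicts Step 1.

{\it Step 3: Put $U=T+\ell$ and $U'=T'+\ell'$. Then $b$ has zero annihilator in
$\C[U,U']$.} Let $F=\sum_{i=0}^nU^iF_i(U')$ with $F_n\ne0$. The component of $Fb$
of degree $\deg b-n$ is
\[
\ell^nF_n(T')b=\ell^nF_n(T+\deg b)\,b,
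\]
and this is nonzero by Step 2.

{\it Step 4: Construction of the modules.} Fix $K\in\N$ and a very general
$(\lambda,\mu)\in\C^2$ with $\lambda-\mu\notin\Z$. Let $J$ be the ideal generated
by $(U-\lambda)^{K+1}$ and $U'-\mu$. By Step 3 and Lemma \ref{generic}(b), there is
a functional $\psi$ on $B_{s,t}/JB_{s,t}$ with $\psi((U-\lambda)^Kb)\ne0$. Define
\[
W_1=\big(P_s/(U-\lambda)^{K+1}P_s,\ Y^\flat\big),\qquad
W_2=\big(P_t/(U'-\mu)P_t,\ Y^\sharp\big).
\]
By Lemma \ref{twist}(a), these are weak modules generated by the images of $e_s$
and $e_t$. The new $L(0)$ acts on these generators as $U$ and $U'$. So $W_1$ and
$W_2$ are generalized modules, with weights in $\lambda+\Z$ and $\mu+\Z$,
respectively. On $W_2$ we have $\nil=0$. On $W_1$ we have $\nil=U-\lambda$, since
these two endomorphisms agree on the generator.

Using the original vertex operators, put
\[
\Phi(w_1,w_2,u)=\psi\langle w_2,Y(u,-1)w_1\rangle\qquad(u\in V).
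\]
Let $R$ be the rational function in (\ref{three}), with $w=w_1$ and $w'=w_2$, and
consider
\[
\psi R\big(e^{\zeta L(1)}(-\zeta^{-2})^{L(0)}v,\ \zeta^{-1}-1\big).
\]
It has poles only at $\zeta=1$, $0$ and $\infty$. Its expansion at $\infty$ is
$\Phi(w_1,w_2,Y^o(v,\zeta)u)$, and its expansion at $1$ is
$\Phi(Y^\flat(v,\zeta-1)w_1,w_2,u)$. Its expansion at $0$ is
$\Phi(w_1,Y^\sharp(v,\zeta)w_2,u)$, because for $z=\zeta^{-1}-1$ we have
$z^{-1}=\zeta/(1-\zeta)$ and
\[
e^{zL(1)}(-z^{-2})^{L(0)}e^{\zeta L(1)}(-\zeta^{-2})^{L(0)}
=e^{(1-\zeta)L(1)}(1-\zeta)^{-2L(0)}.
\]
Thus $\Phi$ is a block on $(W_1,W_2,V)$. Since $V$ is tame, Lemma \ref{block} gives
a logarithmic intertwining operator $\Y$ of type $\binom{V'}{W_1W_2}$. By the
choice of $\psi$, there are homogeneous $w_1$ and $w_2$ with
$\Phi(\nil^Kw_1,w_2,\one)\ne0$. By (\ref{PhiY}), $(\log x)^K$ occurs in
$\langle\Y(w_1,x)w_2,\one\rangle$.

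Finally, take $K=0$. Then $L(0)$ is semisimple on $W_1$ and $W_2$, and
$N_{W_1W_2V}\ne0$. By skew-symmetry, $N_{W_1VW_2}=N^{W_2^\circ}_{VW_1}$. An
operator $\Y$ of type $\binom{W_2^\circ}{V\,W_1}$ is determined by $\Y(\one,x)$.
This series is constant by the derivative property, and it is a module map
$W_1\to W_2^\circ$ by the Jacobi identity. It is zero, since the weights of $W_1$
lie in $\lambda+\Z$ and those of $W_2^\circ$ lie in $\mu+\Z$. So $N_{W_1VW_2}=0$.
\epf

\begin{rema}{\rm
Steps 3 and 4 use only the conclusion of Step 2, which can sometimes be checked
directly. Let $V=L_\kappa(\mathfrak g)$ be the simple affine vertex operator
algebra of a simple Lie algebra $\mathfrak g$, at a noncritical level
$\kappa\notin\N$, and let $\theta$ be the highest root. The vectors
\[
f=x_\theta(-2)^kx_\theta(-1)^n\one,\qquad f'=x_{-\theta}(-1)^{n+k}\one
\]
lie in $\Omega_4(V)$, by Lemma \ref{gens} and $({\rm ad}\,x_{\pm\theta})^3=0$. The
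number $(f',L(1)^kf)$ is a nonzero multiple of
$\kappa(\kappa-1)\cdots(\kappa-n-k+1)$. So (\ref{pair}), with $s=4$, forces $F=0$.
The conclusions of Theorem \ref{main2}(b) therefore hold for all these algebras.}
\end{rema}

\begin{rema}\label{open}{\rm
Theorem \ref{main1} settles the question of the contragredient symmetry for all
generalized modules, for every vertex operator algebra of CFT type. Theorem
\ref{main2}(a) settles it for modules with semisimple $L(0)$, but we do not know
whether strong finite generation is needed there. We also do not know whether the
conclusions of Theorem \ref{main2}(b) hold for every strongly finitely generated
$V$ that is not $C_2$-cofinite. By the proof above, it would suffice to show that
the modules $M_\chi$ in Lemma \ref{free} satisfy $M_\chi^\circ\ne0$ for very
general $\chi$.}
\end{rema}

\end{document}
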